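# Magnetic mirror descent in imperfect-information games: cycling at fixed temperature and convergence under annealing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetic mirror descent (MMD) in behavioural form runs entropy-regularised policy mirror descent at every information set of a two-player zero-sum game, with ordinary action values and one common step size. We settle the question of its convergence for both standard versions, in which the action values do or do not include future entropy. At fixed small temperature, both versions can cycle for all small step sizes, even from the uniform policy. With entropy in the action values, slow annealing restores convergence in every finite game with perfect recall: the last iterate converges to a sequential equilibrium, and its duality gap decays polynomially. Without it, there is a single game in which every annealing schedule fails. The convergence proof rests on a two-player performance difference identity and on estimates for the log-policy that do not depend on reach probabilities.

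## 1. Introduction

Self-play with entropy-regularised policy updates is one of the main tools for large zero-sum games with hidden information. Its tabular model is the behavioural form of magnetic mirror descent, introduced by Sokota et al. [15]. Methods of this type compete with purpose-built game solvers [13] and underlie a superhuman Stratego player [16]. The convergence theorem of [15], however, covers matrix games and a sequence-form variant. For the behavioural form, convergence was only observed in experiments. To our knowledge it has remained open, both at fixed temperature and under annealing.

The difficulty is that an action value is conditional on reaching an information set. It equals the counterfactual value divided by the probability that chance and the opponent lead there. Each information set therefore runs on its own clock, and the opponent controls that clock.

We approach the problem with the method that Kerimkulov, Leahy, Šiška, Szpruch and Zhang [9] developed for Markov decision processes (MDPs). They use the performance difference lemma as an exact substitute for strong convexity, and they make their estimates on the log-policy.

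### 1.1. Overview of main results

**The algorithm.** Given a reference policy $\mu$, called the magnet, MMD discretises the flow

$$\partial_t Z_t(I,a)=-\big(\varepsilon_I Q^{\pi_t}(I,a)+\tau Z_t(I,a)\big),\qquad \pi_t(a|I)\propto\mu(a|I)e^{Z_t(I,a)}. \tag{1.1}$$

Here $\tau$ is the temperature, and $\varepsilon_I$ is $1$ or $-1$ according to whether the owner of the information set $I$ minimises or maximises. We call the method *soft* if $Q$ includes the future entropy terms of both players, and *plain* if $Q$ is the unregularised action value. With one player and full information, the soft flow is the Fisher–Rao flow of [9].

**Our contributions.**

- Both versions can cycle. In a game with three information sets, their duality gap stays above $1/4$ at all small temperatures, from an open set of initial policies (Theorem 2.3).
- Soft MMD is locally linearly convergent in every game, in a neighbourhood whose radius is polynomial in the temperature (Theorem 2.5).
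- Slowly annealed soft MMD converges in every game, in the last iterate, to a sequential equilibrium (Theorem 2.6).
- There is a game in which plain MMD, started from the uniform policy, fails for every annealing schedule (Theorem 2.7).

**Heuristic derivation.** Let $\pi^*$ be the regularised equilibrium and put $k_t(I)=\operatorname{KL}(\pi^*_I|\pi_{t,I})$. Along the soft flow, the performance difference lemma gives

$$\sum_I\hat d_t(I)\,\partial_tk_t(I)\le-\tau\sum_I\hat d_t(I)\,k_t(I).$$

The weight $\hat d_t(I)$ is the probability of reaching $I$ when its owner plays $\pi^*$ and the opponent plays $\pi_t$. With one player the weights are constant, and one obtains the exponential convergence of [9].

With two players the weights move. Far from equilibrium this motion can feed an oscillation, which is the source of our counterexamples. Near equilibrium it is a third-order effect, so the iterates should be able to follow the equilibrium as $\tau$ decreases. The weights can be exponentially small in $1/\tau$, and we show that they can be replaced by weights with polynomially bounded ratios.

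### 1.2. Most related works

**Policy mirror descent.** The performance difference lemma is due to Kakade and Langford [7]. We use its regularised form as in [9], which treats a single decision maker. Its analogue for game trees underlies counterfactual regret minimisation [19].

**Imperfect-information games.** Perolat et al. [12] prove convergence of regularised dynamics driven by counterfactual values. The closest result for conditional action values is that of Liu, Farina and Ozdaglar [10]. They obtain best-iterate convergence, using depth-dependent step sizes and policies kept away from the boundary. Kalogiannis and Farina [8] analyse alternating policy gradient methods with different step sizes for the two players. These results do not cover simultaneous updates with one step size. Holeček and Lisý [6] noted recently that they knew of no convergence result for MMD with an annealed temperature or a switched magnet.

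**Cycles and homotopies.** Our cycle is related to Shapley's example for fictitious play [14, 2]. We analyse it through a linear return map, as Glass and Pasternack [3] do for switching networks. That logit equilibria lead to sequential equilibria is due to McKelvey and Palfrey [11], and Turocy [17] follows their path numerically by a homotopy method. Theorem 2.6 shows that the learning rule itself follows such a path.

### 1.3. Outline of the paper

Section 2 states the results. Section 3 establishes the properties of regularised games that we need, and Section 4 proves the theorems.

### 1.4. Notation

We write $\|\cdot\|$ for the maximum norm, $\langle\cdot,\cdot\rangle$ for the standard inner product, and $\pi_I=\pi(\cdot|I)$. The set of policies with full support is $\Pi$. For $\pi,\pi'\in\Pi$ we put $D(\pi,\pi')=\|\ln\pi-\ln\pi'\|$.

## 2. Problem formulation and statements of main results

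### 2.1. Entropy-regularised games

A game is a finite tree whose internal nodes belong to chance, Min or Max. Chance moves have positive probabilities. Each leaf carries a cost $c\in[-1,1]$, paid by Min to Max. The nodes of each player are partitioned into information sets $I$, with action sets $A_I$. We assume perfect recall: all nodes of $I$ are preceded by the same sequence of information sets and actions of its owner. Put $\varepsilon_I=1$ for Min and $\varepsilon_I=-1$ for Max.

A policy $\pi=(\pi_+,\pi_-)$ assigns a distribution $\pi_I$ on $A_I$ to each information set of Min and of Max. Fix a magnet $\mu\in\Pi$. Let $H$ be the largest number of player moves in a play, and put

$$N=\sum_I|A_I|,\qquad M=1+\|\ln\mu\|.$$

We assume $N\ge2$.

For $\tau\ge0$, the regularised value of a node $h$ is

$$V^\pi_\tau(h)=\mathbb E^\pi\Big[c+\tau\sum_{I}\varepsilon_I\operatorname{KL}(\pi_I|\mu_I)\,\Big|\,\text{play starts at }h\Big],$$

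where the sum runs over the information sets visited from $h$ onwards. We omit $h$ at the root. Let $d^\pi(h)$ and $d^\pi(I)$ be the probabilities of reaching $h$ and $I$. For $\pi\in\Pi$ define

$$Q^\pi_\tau(I,a)=\sum_{h\in I}\frac{d^\pi(h)}{d^\pi(I)}V^\pi_\tau(ha),\qquad G^\pi_I=\varepsilon_IQ^\pi_\tau(I,\cdot)+\tau\ln\frac{\pi_I}{\mu_I}.$$

The duality gap is

$$\operatorname{Gap}(\pi)=\max_{\sigma_-}V_0^{(\pi_+,\sigma_-)}-\min_{\sigma_+}V_0^{(\sigma_+,\pi_-)}.$$

It vanishes exactly at the Nash equilibria.

A *schedule* is a sequence $(\eta_n,\tau_n)_{n\ge0}$ with $0<\eta_n\le1$, $\tau_n\ge0$, $\eta_n\tau_n<1$ and $\sum_n\eta_n=\infty$. The MMD update is

$$\pi^{n+1}(a|I)\propto\pi^n(a|I)^{1-\eta_n\tau_n}\,\mu(a|I)^{\eta_n\tau_n}\exp\big(-\eta_n\varepsilon_IQ^n(I,a)\big). \tag{2.1}$$

Soft MMD takes $Q^n=Q^{\pi^n}_{\tau_n}$, and plain MMD takes $Q^n=Q_0^{\pi^n}$. A step size $\eta'$ in [15] corresponds to $\eta=\eta'/(1+\eta'\tau)$. The fixed points of the two versions are, respectively, the MiniMaxEnt and agent quantal response equilibria considered there.

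**Lemma 2.1 (Performance difference).** *Let $\pi\in\Pi$, and let the policy $\pi'$ differ from $\pi$ only for the player with sign $\varepsilon$. Then*

$$\varepsilon\big(V^{\pi'}_\tau-V^\pi_\tau\big)=\sum_{I:\,\varepsilon_I=\varepsilon}d^{\pi'}(I)\Big[\langle G^\pi_I,\pi'_I-\pi_I\rangle+\tau\operatorname{KL}(\pi'_I|\pi_I)\Big].$$

**Proposition 2.2.** *Let $\tau>0$. There is exactly one $\pi^*=\pi^*_\tau\in\Pi$ for which each $G^{\pi^*}_I$ is constant in $a$. It satisfies $\operatorname{Gap}(\pi^*)\le2HM\tau$. For every $\pi\in\Pi$,*

$$\sum_I\hat d(I)\langle G^\pi_I,\pi_I-\pi^*_I\rangle=\tau\sum_I\Big[\hat d(I)\operatorname{KL}(\pi^*_I|\pi_I)+\check d(I)\operatorname{KL}(\pi_I|\pi^*_I)\Big]. \tag{2.2}$$

*Here $\hat d(I)$ is the probability of reaching $I$ when its owner plays $\pi^*$ and the opponent plays $\pi$. In $\check d(I)$ the roles of $\pi$ and $\pi^*$ are exchanged.*

Both statements are proved in Section 3.1.

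### 2.2. Cycling at low temperature

Consider the following game $\Gamma_\circ$. At an information set $I_0$, Min chooses $a=(a_1,a_2)\in\{\pm1\}^2$. Chance then draws $j\in\{1,2\}$ with probabilities

$$w_1(a)=\frac{3-a_1a_2}{6},\qquad w_2(a)=\frac{3+a_1a_2}{6}.$$

Max observes only $j$ and chooses $b\in\{\pm1\}$ at the information set $I_j$. The cost is $-a_jb/(3w_j(a))$.

**Theorem 2.3.** *In $\Gamma_\circ$ there is a nonempty open set $\mathcal U\subset\Pi$ with the following property. For every magnet there is $\bar\tau>0$ such that, for every $\pi^0\in\mathcal U$ and every schedule with $\sup_n\tau_n\le\bar\tau$, neither soft nor plain MMD converges, and*

$$\operatorname{Gap}(\pi^n)\ge\tfrac14\qquad\text{for all }n.$$

*In a game obtained from $\Gamma_\circ$ by duplicating actions, the same conclusion holds with $\pi^0$ and $\mu$ both uniform.*

**Remark 2.4.** The proof, given in Section 4.1, tolerates small adversarial errors in the action values. It also shows that resetting the magnet to the current iterate every $k$ steps, at constant $(\eta,\tau)$, does not restore convergence when $k\eta\tau$ is small.

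### 2.3. Convergence of soft MMD

For an inverse temperature $\beta\ge0$, put

$$\Lambda(\beta)=44NH^2(\beta+HM).$$

**Theorem 2.5 (Local convergence).** *Let $\tau_n\equiv\tau>0$ and $\Lambda=\Lambda(1/\tau)$. Suppose that $\eta_n\tau\le\Lambda^{-2}$ for all $n$ and that $D(\pi^0,\pi^*_\tau)\le\Lambda^{-2N}$. Then soft MMD satisfies*

$$D(\pi^n,\pi^*_\tau)\le\Lambda^N\exp\Big(-\frac\tau4\sum_{k<n}\eta_k\Big)D(\pi^0,\pi^*_\tau).$$

**Theorem 2.6 (Convergence under annealing).** *Run soft MMD from $\pi^0=\mu$ with positive temperatures. Write $\beta_n=1/\tau_n$ and $\Lambda_n=\Lambda(\beta_n)$, and assume that for all $n$,*

$$\beta_0\le\Lambda_0^{-5N},\qquad\eta_n\tau_n\le\Lambda_n^{-2},\qquad0\le\beta_{n+1}-\beta_n\le\eta_n\tau_n\Lambda_n^{-5N}. \tag{2.3}$$

*Then for all $n$,*

$$D(\pi^n,\pi^*_{\tau_n})\le\Lambda_n^{-1}\qquad\text{and}\qquad\operatorname{Gap}(\pi^n)\le3HM\tau_n.$$

*If $\tau_n\to0$, then $\pi^n$ converges to the policy of a sequential equilibrium. If $\eta_n\tau_n$ and $\beta_{n+1}-\beta_n$ equal their upper bounds in (2.3), then $\operatorname{Gap}(\pi^n)=O(n^{-1/(5N+3)})$.*

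The proofs are given in Section 4.2. No constant depends on the chance probabilities, and no lower bound on reach probabilities is assumed.

### 2.4. Failure of annealing for plain MMD

**Theorem 2.7.** *There are a game and a constant $\gamma>0$ with the following property. For every schedule with $\tau_n$ nonincreasing and $\tau_n\to0$, plain MMD with uniform $\pi^0=\mu$ satisfies*

$$\liminf_{n\to\infty}\operatorname{Gap}(\pi^n)\ge\gamma.$$

The proof is given in Section 4.3.

### 2.5. Discussion: scope of the results

Theorems 2.3 and 2.7 show that neither the high-temperature start nor the entropy in the action values can simply be dropped from Theorem 2.6. The rate in that theorem is slow, and we do not know whether its exponent can be made independent of $N$. It is a guarantee for the unmodified update (2.1), and methods based on counterfactual values have much better rates. We have not optimised the constants in the counterexamples, and we do not treat sampled action values.

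## 3. Properties of regularised games

### 3.1. Performance difference and equilibria

*Proof of Lemma 2.1.* Telescope $V^\pi_\tau$ along a play of $\pi'$. Chance nodes and the opponent's nodes contribute zero in expectation, so

$$V^{\pi'}_\tau-V^\pi_\tau=\sum_{I:\,\varepsilon_I=\varepsilon}\sum_{h\in I}d^{\pi'}(h)\Big[\sum_a(\pi'-\pi)(a|I)V^\pi_\tau(ha)+\varepsilon\tau\big(\operatorname{KL}(\pi'_I|\mu_I)-\operatorname{KL}(\pi_I|\mu_I)\big)\Big]. \tag{3.1}$$

This identity does not require full support. By perfect recall, $d^{\pi'}(h)/d^\pi(h)$ is constant on each of the deviating player's information sets. Hence $d^{\pi'}(h)=d^{\pi'}(I)\,d^\pi(h)/d^\pi(I)$ there. It remains to substitute

$$\operatorname{KL}(\pi'_I|\mu_I)-\operatorname{KL}(\pi_I|\mu_I)=\langle\ln(\pi_I/\mu_I),\pi'_I-\pi_I\rangle+\operatorname{KL}(\pi'_I|\pi_I).\qquad\square$$

*Proof of Proposition 2.2.* For $Z\in\mathbb R^N$ let $\boldsymbol\pi(Z)(a|I)\propto\mu(a|I)e^{Z(I,a)}$. The map $Z\mapsto(-\varepsilon_IQ_\tau^{\boldsymbol\pi(Z)}(I,a)/\tau)_{I,a}$ is continuous and bounded. By Brouwer's theorem it has a fixed point $Z^*$, and $\pi^*=\boldsymbol\pi(Z^*)$ has each $G^{\pi^*}_I$ constant.

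Lemma 2.1, applied at $\pi^*$, shows that $\pi^*$ is a saddle point of $V_\tau$. Since $|V^\sigma_\tau-V^\sigma_0|\le\tau HM$ for every policy $\sigma$, the bound on the gap follows.

Put $\Delta=V_\tau^{(\pi_+,\pi^*_-)}-V_\tau^{(\pi^*_+,\pi_-)}$. Apply Lemma 2.1 to each player at $\pi^*$ and add the two identities. Then do the same at $\pi$. This gives

$$\Delta=\tau\sum_I\check d(I)\operatorname{KL}(\pi_I|\pi^*_I),\qquad-\Delta=\sum_I\hat d(I)\Big[\langle G^\pi_I,\pi^*_I-\pi_I\rangle+\tau\operatorname{KL}(\pi^*_I|\pi_I)\Big].$$

Their sum is (2.2). If each $G^\pi_I$ is also constant, the left side of (2.2) vanishes. All weights are positive, so $\pi=\pi^*$. $\square$

### 3.2. Regularity and linearisation

For $\beta\ge0$ define $q_\beta:\mathbb R^N\to\mathbb R^N$ by

$$q_\beta(Z)(I,a)=\varepsilon_I\big(\beta Q^\pi_0+Q^\pi_1-Q^\pi_0\big)(I,a),\qquad\pi=\boldsymbol\pi(Z).$$

This is the signed action value for the cost $\beta c$ at temperature $1$. Section 3.1 did not use the bound on $c$, so Proposition 2.2 applies to this game. Its equilibrium $\bar\pi_\beta$ equals $\pi^*_{1/\beta}$ for $\beta>0$, and $\bar\pi_0=\mu$.

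With $\alpha_n=\eta_n\tau_n$ and $\pi^n=\boldsymbol\pi(Z^n)$, soft MMD becomes

$$Z^{n+1}=(1-\alpha_n)Z^n-\alpha_nq_{\beta_n}(Z^n). \tag{3.2}$$

Note that $\|q_{\beta'}(Z)-q_\beta(Z)\|\le|\beta'-\beta|$.

**Lemma 3.1.** *Let $L=22H^2(\beta+HM)$ and $\|u\|\le1$. The first two derivatives of $t\mapsto q_\beta(Z+tu)$ have norms at most $L/2$ and $L$, respectively.*

*Proof.* Put $B=\beta+HM$. Up to sign, the $(I,a)$ coordinate is $\sum_z\nu(z)g(z)$. Here $\nu$ is the law of the play $z$ conditioned on passing through $(I,a)$, and $g(z)$ is $\beta c(z)$ plus at most $H$ signed KL terms.

At any information set, let $\bar u$ be $u$ minus its mean under $\pi$, and let $s^2\le1$ be its variance. Then $(\ln\pi)'=\bar u$ and $(\ln\pi)''=-s^2$. So the log-probability $\phi$ of a play satisfies $|\phi'|\le2H$ and $-H\le\phi''\le0$. From

$$\frac{\nu'}\nu=\phi'-\mathbb E_\nu\phi',\qquad\frac{\nu''}\nu=\phi''-\mathbb E_\nu\phi''-\operatorname{Var}_\nu\phi'+\Big(\frac{\nu'}\nu\Big)^2$$

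we obtain $\sum|\nu'|\le2H$ and $\sum|\nu''|\le9H^2$.

A KL term has the form $k=\sum_a\pi\ell$, with $\ell=\ln(\pi/\mu)$. We have $\sum_a\pi|\ell|\le\|\ln\mu\|+1/e\le M$, and

$$k'=\sum_a\pi\bar u\ell,\qquad k''=\sum_a\pi(\bar u^2-s^2)\ell+s^2.$$

Hence $|g|\le B$, $|g'|\le2B$ and $|g''|\le5B$. By the product rule, the two derivatives are bounded by $(2H+2)B\le L/2$ and $(9H^2+8H+5)B\le L$. $\square$

Fix $\beta$, and let $Z^*=-q_\beta(Z^*)$ represent $\bar\pi=\bar\pi_\beta$. Put $\omega(I,a)=d^{\bar\pi}(I)\bar\pi(a|I)$ and $\langle u,v\rangle_\omega=\sum\omega uv$. Let $C$ subtract from a vector its $\bar\pi$-mean at each information set. Then $C$ is an orthogonal projection for $\langle\cdot,\cdot\rangle_\omega$, and $\|Cu\|\le2\|u\|$. Define

$$J=C\,q_\beta'(Z^*).$$

**Lemma 3.2.** *For all indices $i,k$, we have $|J_{ik}|\le L$ and $\omega_iJ_{ik}=-\omega_kJ_{ki}$.*

*Proof.* The bound follows from Lemma 3.1.

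Let $u=Cu$, and insert $\pi=\boldsymbol\pi(Z^*+tu)$ in (2.2), with cost $\beta c$ and temperature $1$. As $t\to0$:

- $\pi-\bar\pi=t\bar\pi u+O(t^2)$;
- $G^\pi=t(Ju+u)+O(t^2)$, up to a constant at each information set;
- both KL terms at $I$ equal $\frac{t^2}2\sum_a\bar\pi(a|I)u(I,a)^2+O(t^3)$;
- both weights at $I$ equal $d^{\bar\pi}(I)+O(t)$.

Comparing the terms of order $t^2$ gives $\langle u,Ju+u\rangle_\omega=\langle u,u\rangle_\omega$.

Adding a constant to $Z$ at an information set does not change $q_\beta$, so $J=CJC$. Hence $\langle u,Ju\rangle_\omega=0$ for every $u\in\mathbb R^N$, which is the claimed skew-symmetry. $\square$

The weights $\omega$ may be arbitrarily far apart. The next lemma compresses them. Recall that $\Lambda=\Lambda(\beta)=2NL$.

**Lemma 3.3.** *There is a norm $|\cdot|$ on $\mathbb R^N$ such that, for all $u$ and all $0\le\alpha\le\Lambda^{-2}$,*

$$\|u\|\le|u|\le\frac{\Lambda^N}{2L}\|u\|,\qquad|(1-\alpha)u-\alpha Ju|\le\Big(1-\frac\alpha2\Big)|u|.$$

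*Proof.* Order the indices so that $\omega_1\le\dots\le\omega_N$, and define

$$m_1=1,\qquad m_{k+1}=m_k\min\{\omega_{k+1}/\omega_k,\Lambda^2\},\qquad|u|^2=\sum_km_ku_k^2.$$

Then $\|u\|\le|u|\le\sqrt N\Lambda^{N-1}\|u\|$, which gives the first claim.

In the coordinates $\sqrt{m_k}\,u_k$, the matrix of $J$ is $\tilde J_{ik}=\sqrt{m_i/m_k}\,J_{ik}$. Its diagonal is zero. Let $i<k$ and $\rho=m_k/m_i$. Then $1\le\rho\le\omega_k/\omega_i$, and either $\rho=\omega_k/\omega_i$ or $\rho\ge\Lambda^2$. By Lemma 3.2,

$$\tilde J_{ik}=\rho^{-1/2}J_{ik},\qquad\tilde J_{ki}=-\frac{\rho\,\omega_i}{\omega_k}\tilde J_{ik}.$$

Thus the entries of $\tilde J$ are bounded by $L$, and those of $\tilde J+\tilde J^\top$ by $L/\Lambda$. The spectral norms of these matrices are therefore at most $\Lambda/2$ and $1/2$. It follows that

$$|(1-\alpha)u-\alpha Ju|^2\le\Big[(1-\alpha)^2+\frac\alpha2+\frac{\alpha^2\Lambda^2}4\Big]|u|^2\le(1-\alpha)|u|^2.\qquad\square$$

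## 4. Proofs of main results

### 4.1. Proof of Theorem 2.3

In $\Gamma_\circ$ we identify $\pi\in\Pi$ with $\xi=(X_1,X_2,Y_1,Y_2,W)\in\mathbb R^5$ through

$$\pi(a|I_0)\propto e^{(X_1a_1+X_2a_2+Wa_1a_2)/3},\qquad\pi(b|I_j)\propto e^{Y_jb}.$$

Put $x_j=\mathbb E^\pi a_j$, $z=\mathbb E^\pi a_1a_2$ and $y_j=\tanh Y_j$. Direct computation gives

$$Q_0^\pi(I_0,a)=-\frac{a_1y_1+a_2y_2}3,\qquad Q^\pi_0(I_1,b)=-\frac{2bx_1}{3-z},\qquad Q^\pi_0(I_2,b)=-\frac{2bx_2}{3+z}.$$

Since $V^\pi_0=-(x_1y_1+x_2y_2)/3$,

$$\operatorname{Gap}(\pi)=\tfrac13\big(|x_1|+|x_2|+|y_1|+|y_2|\big). \tag{4.1}$$

Both versions of MMD take the form

$$\xi^{n+1}=(1-\eta_n\tau_n)\xi^n+\eta_n\big(F(\xi^n)+e^n\big), \tag{4.2}$$

where

$$F(\xi)=\Big(y_1,\;y_2,\;-\frac{2x_1}{3-z},\;-\frac{2x_2}{3+z},\;0\Big),\qquad\|F\|\le1.$$

The error $e^n$ collects the contributions of $\tau_n\ln\mu$ and of $Q^n-Q_0^{\pi^n}$. Hence $\|e^n\|=O(M\tau_n)$.

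**Lemma 4.1.** *There are $\delta>0$, $\xi_\circ\in\mathbb R^5$ and an open set $\mathcal U\subset\mathbb R^5$ with the following properties.*

1. *Points of the form $s\xi_\circ+o(s)$ lie in $\mathcal U$ for all large $s$.*
2. *Suppose that $\xi^0\in\mathcal U$ and that (4.2) holds for a schedule, with $\tau_n\le\delta$ and $\|e^n\|\le\delta$ for all $n$. Then $\max_j|y^n_j|\ge3/4$ for all $n$. Moreover, each of $y_2^n\ge3/4$ and $y_2^n\le-3/4$ holds infinitely often.*

*Proof.* We show that the iterates make a quarter turn and return to a rotated copy of $\mathcal U$.

*Step 1: the return map.* Let

$$T=\begin{pmatrix}1&2&0\\-\frac12&-1&1\\1&1&0\end{pmatrix}.$$

Its characteristic polynomial is $t^3-t-1$. It has one real root $\lambda>1$, with positive eigenvector $v=(2\lambda,\lambda(\lambda-1),\lambda+1)$. The two complex roots have modulus $\lambda^{-1/2}$. Equip their real invariant plane $E$ with a norm such that $|Tw|_E=\lambda^{-1/2}|w|_E$.

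Fix $r>0$ so that the compact disc $\mathcal D=\{v+w:w\in E,\ |w|_E\le r\}$ lies in $(0,\infty)^3$. Put $\xi_\circ=(v_1,0,v_2,v_3,0)$. Let $\mathcal U$ consist of those $\xi$ for which

$$(X_1,Y_1,Y_2)=s(v+w),\qquad s>\delta^{-1/2},\qquad w\in E,\qquad|w|_E<r,\qquad|X_2|,|W|<\delta^{1/4}s.$$

This set is open and satisfies (1). In the rest of the proof, $O(\cdot)$ and $o(1)$ refer to $\delta\to0$. They are uniform over initial points, schedules and errors.

*Step 2: rescaling.* Let $\xi^0\in\mathcal U$, with parameters $s$ and $p=v+w$, and put $t_*=p_1+2p_2$. The number $p_3-t_*/2$ is the second coordinate of $Tp\in\lambda\mathcal D$. It is therefore at least $2\kappa$, for a constant $\kappa>0$ depending only on $\mathcal D$.

Define

$$g_0=\frac1s,\qquad g_{n+1}=\frac{g_n}{1-\eta_n\tau_n},\qquad t_0=0,\qquad t_{n+1}=t_n+\eta_ng_{n+1},\qquad\tilde\xi^n=g_n\xi^n.$$

Then $t_n\to\infty$, and

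$$\tilde\xi^{n+1}-\tilde\xi^n=(t_{n+1}-t_n)\big(F(\xi^n)+e^n\big),\qquad g_{n+1}-g_n=\tau_n(t_{n+1}-t_n).$$

Each coordinate of $\tilde\xi$ thus moves at speed at most $2$. As long as $t_n\le t_*+2$,

$$g_n\le\delta^{1/2}+O(\delta),\qquad t_{n+1}-t_n=O(\delta^{1/2}),\qquad|\tilde W^n|\le\delta^{1/4}+O(\delta). \tag{4.3}$$

Since $\xi^n=\tilde\xi^n/g_n$, two facts follow in this range.

- (a) If $|\tilde Y_j|\ge\delta^{1/8}$, then $y_j=\operatorname{sgn}Y_j+o(1)$.
- (b) If $\tilde X_1,\tilde X_2\ge\delta^{1/8}$, then the action $(1,1)$ has probability $1-o(1)$. Hence $(F_3,F_4)=(-1,-\frac12)+o(1)$.

*Step 3: a quarter turn.* Let $k$ be the first index at which $\tilde X_1<\delta^{1/8}$, or $\tilde Y_2<\kappa$, or $t_k>t_*+1$. For $n\le k$, fact (a) gives

$$\tilde X^n_2=t_n+o(1).$$

So (b) applies before $k$, outside an initial time interval of length $o(1)$. Therefore

$$\tilde Y^n_1=p_2-t_n+o(1),\qquad\tilde Y^n_2=p_3-t_n/2+o(1).$$

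Now (a) applies to $Y_1$ outside a time interval of length $o(1)$, and

$$\tilde X^n_1=p_1+p_2-|t_n-p_2|+o(1).$$

As $\tilde X_1^{k-1}>0$, we have $t_k\le t_*+o(1)$, and so $\tilde Y_2^k\ge2\kappa-o(1)$. The index $k$ is therefore determined by the first of the three conditions, and $t_k=t_*+o(1)$.

At this time $\tilde Y_1=-(p_1+p_2)+o(1)$. By (a), $\tilde X_1$ continues to decrease at speed $1-o(1)$. The first index $\ell\ge k$ with $\tilde X_1^\ell\le0$ thus satisfies $t_\ell=t_*+o(1)$ and $|\tilde X_1^\ell|=O(\delta^{1/2})$. For all $n\le\ell$ we have $\tilde Y^n_2\ge\kappa$, and hence $y^n_2\ge3/4$.

*Step 4: return to $\mathcal U$.* Let $R\xi=(X_2,-X_1,Y_2,-Y_1,-W)$. This isometry sends $(x_1,x_2,z)$ to $(x_2,-x_1,-z)$, so $F\circ R=R\circ F$. The $(X_1,Y_1,Y_2)$ part of $R\tilde\xi^\ell$ is

$$(t_*,\;p_3-t_*/2,\;p_1+p_2)+o(1)=Tp+o(1)=\lambda'(v+w'),$$

where $\lambda'=\lambda+o(1)$, $w'\in E$ and $|w'|_E\le\lambda^{-3/2}r+o(1)<r$.

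For small $\delta$, Step 3 and (4.3) show that the other two coordinates are smaller than $\lambda'\delta^{1/4}$ in absolute value. Also $\lambda'/g_\ell>\delta^{-1/2}$. Hence $R\xi^\ell\in\mathcal U$.

The sequence $(R\xi^n)_{n\ge\ell}$ again satisfies the hypotheses of (2), so the argument can be repeated indefinitely. Since $R^2$ changes the sign of $Y_2$, both conclusions follow. $\square$

*Proof of Theorem 2.3.* For small $\bar\tau$, Lemma 4.1 applies to both versions of MMD. Together with (4.1), it proves the first assertion.

For the second, choose $\pi^0=\mu\in\mathcal U$ with rational entries and common denominator $m$. Replace each action $a$ at $I$ by $m\mu(a|I)$ copies with identical subtrees, and keep all copies of a node in its information set. Perfect recall is preserved, because each player moves at most once in a play.

With uniform magnet and uniform initial policy, (2.1) keeps the copies of each action equally likely. Merging the copies preserves action values, KL terms and the gap. It turns the iterates into those of the original game with $\pi^0=\mu$. $\square$

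In the setting of Remark 2.4, induction shows that $\xi^n$ stays within $O(k\eta)$ of the current magnet when $k\eta\tau$ is small. The KL terms are then also $O(k\eta)$. So (4.2) holds with temperature zero and $\|e^n\|=O(k\eta\tau)$, and Lemma 4.1 applies.

### 4.2. Proofs of Theorems 2.5 and 2.6

**Proposition 4.2.** *Let $\beta\ge0$, $\Lambda=\Lambda(\beta)$ and $0\le\kappa\le\Lambda^{-2N}/2$.*

1. *Suppose that $D(\pi^0,\bar\pi_\beta)\le\Lambda^{-2N}$, and that $\alpha_k\le\Lambda^{-2}$ and $|\beta_k-\beta|\le\kappa$ for all $k<n$. Then (3.2) satisfies*
$$D(\pi^n,\bar\pi_\beta)\le\Lambda^N\Big(e^{-\frac14\sum_{k<n}\alpha_k}D(\pi^0,\bar\pi_\beta)+2\kappa\Big).$$
2. *If $\beta'\ge0$ and $|\beta'-\beta|\le\kappa$, then $D(\bar\pi_{\beta'},\bar\pi_\beta)\le2\Lambda^N\kappa$.*

*Proof.* Put $u^k=C(Z^k-Z^*)$. Then $u^k=C(\ln\pi^k-\ln\bar\pi_\beta)$ and $\pi^k\propto\bar\pi_\beta e^{u^k}$. In the norm of Lemma 3.3, therefore,

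$$\tfrac12D(\pi^k,\bar\pi_\beta)\le|u^k|\le\tfrac12\Lambda^ND(\pi^k,\bar\pi_\beta). \tag{4.4}$$

By (3.2), Lemma 3.1 and Taylor's formula,

$$u^{k+1}=(1-\alpha_k)u^k-\alpha_kJu^k+\alpha_kr^k,\qquad\|r^k\|\le L\|u^k\|^2+2\kappa.$$

If $|u^k|\le\Lambda^{-N}/2$, Lemma 3.3 gives

$$|u^{k+1}|\le\Big(1-\frac{\alpha_k}4\Big)|u^k|+\frac{\alpha_k}4\Lambda^N\kappa. \tag{4.5}$$

The condition $|u^k|\le\Lambda^{-N}/2$ holds for $k=0$ by (4.4), and (4.5) preserves it. Iterating (4.5) and using (4.4) proves (1).

For (2), consider one update with $\alpha=\Lambda^{-2}$ and inverse temperature $\beta'$. By (4.5), it maps the compact convex set $\{u=Cu:|u|\le\Lambda^N\kappa\}$ continuously into itself. It has a fixed point by Brouwer's theorem. By the uniqueness in Proposition 2.2, this point represents $\bar\pi_{\beta'}$. Now apply (4.4). $\square$

Theorem 2.5 is Proposition 4.2(1) with $\kappa=0$.

*Proof of Theorem 2.6.* Call an index $m$ *good* if $D(\pi^m,\bar\pi_{\beta_m})\le\Lambda_m^{-2N}$. Note that $\Lambda(\beta')\le2\Lambda(\beta)$ whenever $\beta'\le\beta+1$. The index $0$ is good, since Proposition 4.2(2) at $\beta=0$ gives

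$$D(\mu,\bar\pi_{\beta_0})\le2\Lambda(0)^{-4N}\le\Lambda_0^{-2N}.$$

Let $m$ be good. Put $\Lambda=\Lambda_m$ and $t_n=\sum_{m\le k<n}\alpha_k$. Let $m'$ be the first index with $t_{m'}\ge8N\ln\Lambda$, or $\infty$ if there is none. For every index $n$ with $m\le n\le m'$ we have $t_n\le\Lambda^2$. By (2.3) and $N\ge2$,

$$0\le\beta_n-\beta_m\le\Lambda^{2-5N}\le\Lambda^{-4N},\qquad\Lambda_n\le2\Lambda.$$

Both parts of Proposition 4.2, with $\beta=\beta_m$ and $\kappa=\Lambda^{-4N}$, now yield

$$D(\pi^n,\bar\pi_{\beta_n})\le e^{-t_n/4}\Lambda^{-N}+4\Lambda^{-3N}.$$

The right side is at most $2\Lambda^{-2}\le\Lambda_n^{-1}$. At $n=m'$ it is at most $5\Lambda^{-3N}\le(2\Lambda)^{-2N}$, so $m'$ is good. The first estimate of the theorem follows by induction.

By (3.1), changing one player's policy changes $V_0$ by at most $H\max_I\|\pi_I-\pi'_I\|_1$, whatever the opponent plays. This is at most $2HD(\pi,\pi')$ when $D(\pi,\pi')\le1$. Proposition 2.2 therefore gives

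$$\operatorname{Gap}(\pi^n)\le2HM\tau_n+4H\Lambda_n^{-1}\le3HM\tau_n.$$

In the case of equality in the upper bounds, $\Lambda_{n+1}\ge\Lambda_n+\Lambda_n^{-5N-2}$. By convexity, $\Lambda_{n+1}^{5N+3}\ge\Lambda_n^{5N+3}+1$. Hence $\tau_n=O(n^{-1/(5N+3)})$.

Finally, let $\tau_n\to0$. By uniqueness, the map $\tau\mapsto\pi^*_\tau$ is definable in the real exponential field. So are the beliefs $d^{\pi^*_\tau}(h)/d^{\pi^*_\tau}(I)$. This structure is o-minimal [18], and a bounded definable function of one variable in an o-minimal structure has one-sided limits [1, Chapter 3]. The policies and beliefs thus converge as $\tau\downarrow0$, to an assessment that is consistent by construction. By the first estimate, $\pi^n$ converges to its policy.

We have $\pi^*_\tau(a|I)\propto\mu(a|I)\exp(-\varepsilon_IQ^{\pi^*_\tau}_\tau(I,a)/\tau)$, and $Q^{\pi^*_\tau}_\tau$ converges to the action value of the limiting assessment. So the limit uses only optimal actions at each information set. In a finite game with perfect recall, a consistent assessment with this property is a sequential equilibrium, by the one-shot deviation principle [4] (see [5] for the definitions). $\square$

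### 4.3. Proof of Theorem 2.7

We attach a switch to $\Gamma_\circ$. While the switch is off, plays of zero cost flood the information sets of $\Gamma_\circ$ and freeze its policy. The switch has positive feedback, so it flips abruptly however slowly the temperature falls.

*Step 1: the game.* Let $S$ be large, with $e^S$ an integer. Add an information set $K_1$ for Min, with actions $u\in\{0,1\}$, and one $K_2$ for Max, with actions $u'\in\{0,1\}$. Chance selects one of four branches, with probabilities proportional to $4,1,1,1/S$.

1. Min moves at $K_1$. If $u=1$, the play ends at zero cost with probability $3/4$. In all remaining cases Max moves at $K_2$, and the cost is $u'(1+u)/2$.
2. Max moves at $K_2$. If $u'=0$, Min then moves at $I_0$. The cost is zero.
3. Min moves at $K_1$. If $u=0$, a fair coin selects $j$ and Max moves at $I_j$. The cost is zero.
4. The game $\Gamma_\circ$ is played.

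Each player moves at most once in a play, so the game has perfect recall.

Let $p=\pi(1|K_1)$ and $q=\pi(1|K_2)$, with log-odds $A$ and $B$. Choose a rational magnet with $A=0$, $B=-S$, and coordinates $\xi_\mu=\sqrt S\,\xi_\circ+O(1)$ on $I_0,I_1,I_2$. By the duplication argument of Section 4.1, it suffices to treat $\pi^0=\mu$. Below, all implied constants are independent of $S$ and of the schedule.

The plain action values satisfy

$$Q_0^\pi(K_1,0)-Q_0^\pi(K_1,1)=\frac q5,\qquad Q_0^\pi(K_2,1)-Q_0^\pi(K_2,0)=f(p):=\frac{2-p}{5-3p}.$$

The function $f$ increases strictly from $2/5$ to $1/2$. At $I_0$ and $I_j$, the action values are those of $\Gamma_\circ$ multiplied, respectively, by

$$\frac1{1+S(1-q)}\qquad\text{and}\qquad\frac1{1+S(1-p)/(2\bar w_j)}, \tag{4.6}$$

where $\bar w_j=\sum_a\pi(a|I_0)w_j(a)\in[\frac13,\frac23]$.

*Step 2: monotonicity.* Consider recursions of the form

$$k_0=0,\qquad k_{n+1}=(1-\eta_n\tau_n)k_n+\eta_n\phi_n.$$

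The sequences $A_n$ and $B_n+S$ are of this form, with inputs $\phi_n=q_n/5$ and $\phi_n=f(p_n)$. Let $\theta_n$ be the sequence with input $\phi_n=1$.

We claim that $\tau_nk_n\le\phi_n$ for all three sequences. If this holds at $n$, then none of them decreases at that step, and so none of the inputs decreases. Hence

$$\tau_{n+1}k_{n+1}\le\tau_nk_{n+1}\le\phi_n\le\phi_{n+1},$$

which proves the claim by induction. In particular, $A_n$, $B_n$ and $\theta_n$ are nondecreasing.

Each $k_n$ is a nonnegative combination of $\phi_0,\dots,\phi_{n-1}$ with total weight $\theta_n$. For $n\ge1$, therefore,

$$\tau_n\theta_n\le1,\qquad A_n\le\frac{q_n\theta_n}5,\qquad\frac25\theta_n\le B_n+S\le f(p_{n-1})\theta_n. \tag{4.7}$$

Also $\theta_n\to\infty$, because $\tau_n\to0$ and $\sum\eta_n=\infty$.

*Step 3: before the switch.* For $i=1,2$, let $n_i$ be the first index with $A_n\ge i$ or $B_n\ge0$. By (4.7), $1\le n_1\le n_2<\infty$. For $n\le n_2$ we have $A_n\le3$ and $B_n\le1$. Thus $\theta_n\le3S$, and the factors (4.6) are $O(1/S)$. The coordinates of $\xi^n-\xi_\mu$ then obey the recursion of Step 2 with inputs $O(1/S)$, so

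$$\|\xi^{n_2}-\xi_\mu\|=O(1).$$

Next, $B_{n_1}\ge-\ln S$. This is clear if $B_{n_1}\ge0$. Otherwise $A_{n_1}\ge1$, and (4.7) gives $q_{n_1}\ge1/S$.

Put $f_i=f(e^i/(1+e^i))$. Since $A_{n_1-1}<1$, (4.7) yields $S-\ln S\le f_1\theta_{n_1}$. Hence

$$\tau_n\le\frac{f_1}{S-\ln S}\qquad\text{for all }n\ge n_1. \tag{4.8}$$

*Step 4: the switch.* Let $n\ge n_2$. For large $S$, (4.8) has two consequences.

- If $B_n\ge0$ and $A_n\le2\ln S$, then $A_{n+1}-A_n\ge\eta_n/20$.
- If $A_n\ge2$ and $B_n\le2\ln S$, then
$$B_{n+1}-B_n\ge\eta_n\Big(f_2-f_1\frac{S+2\ln S}{S-\ln S}\Big)\ge\eta_n\frac{f_2-f_1}2.$$

At $n_2$ we have $A\ge0$ and $B\ge-\ln S$, and at least one of $B\ge0$ and $A\ge2$ holds. Apply the two statements in the appropriate order and use monotonicity. We obtain an index $n_3$ with

$$A_{n_3},B_{n_3}\ge2\ln S,\qquad\sum_{n_2\le n<n_3}\eta_n=O(\ln S).$$

Since $\|F\|\le1$, it follows that $\xi^{n_3}=\sqrt S\,\xi_\circ+O(\ln S)$. By Lemma 4.1(1), this point lies in $\mathcal U$ for large $S$.

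*Step 5: after the switch.* For $n\ge n_3$, monotonicity gives $1-p_n\le S^{-2}$ and $1-q_n\le S^{-2}$. So the factors (4.6) are $1-O(1/S)$. By (4.8), the recursion (4.2) holds with

$$\tau_n=O(1/S),\qquad e^n=\tau_n\xi_\mu+O(1/S)=O(S^{-1/2}).$$

Fix $S$ so large that all the preceding estimates hold and Lemma 4.1(2) applies from $n_3$ onwards. Then $\max_j|y^n_j|\ge3/4$ for all $n\ge n_3$.

Deviations at $I_0,I_1,I_2$ alone change the cost only in the fourth branch, which has probability $1/(6S+1)$. By (4.1),

$$\operatorname{Gap}(\pi^n)\ge\frac1{4(6S+1)}=:\gamma\qquad\text{for all }n\ge n_3.\qquad\square$$

## References

[1] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.

[2] A. Gaunersdorfer and J. Hofbauer, Fictitious play, Shapley polygons, and the replicator equation, *Games Econom. Behav.* 11 (1995).

[3] L. Glass and J. S. Pasternack, Stable oscillations in mathematical models of biological control systems, *J. Math. Biol.* 6 (1978).

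[4] E. Hendon, H. J. Jacobsen and B. Sloth, The one-shot-deviation principle for sequential rationality, *Games Econom. Behav.* 12 (1996).

[5] D. M. Kreps and R. Wilson, Sequential equilibria, *Econometrica* 50 (1982).

[6] T. Holeček and V. Lisý, NashDreamer: model-based reinforcement learning for zero-sum imperfect-information games, arXiv:2609.01549.

[7] S. Kakade and J. Langford, Approximately optimal approximate reinforcement learning, ICML, 2002.

[8] F. Kalogiannis and G. Farina, Policy gradient methods converge globally in imperfect-information extensive-form games, NeurIPS, 2025.

[9] B. Kerimkulov, J.-M. Leahy, D. Šiška, Ł. Szpruch and Y. Zhang, A Fisher–Rao gradient flow for entropy-regularised Markov decision processes in Polish spaces, arXiv:2310.02951.

[10] M. Liu, G. Farina and A. Ozdaglar, A policy-gradient approach to solving imperfect-information games with best-iterate convergence, ICLR, 2025.

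[11] R. D. McKelvey and T. R. Palfrey, Quantal response equilibria for extensive form games, *Exp. Econ.* 1 (1998).

[12] J. Perolat et al., From Poincaré recurrence to convergence in imperfect information games: finding equilibrium via regularization, ICML, 2021.

[13] M. Rudolph et al., Reevaluating policy gradient methods for imperfect-information games, preprint, 2025.

[14] L. S. Shapley, Some topics in two-person games, in *Advances in Game Theory*, Princeton University Press, 1964.

[15] S. Sokota, R. D'Orazio, J. Z. Kolter, N. Loizou, M. Lanctot, I. Mitliagkas, N. Brown and C. Kroer, A unified approach to reinforcement learning, quantal response equilibria, and two-player zero-sum games, ICLR, 2023.

[16] S. Sokota, E. Vinitsky, H. Hu, J. Z. Kolter and G. Farina, Superhuman AI for Stratego using self-play reinforcement learning and test-time search, preprint, 2025.

[17] T. L. Turocy, Computing sequential equilibria using agent quantal response equilibria, *Econom. Theory* 42 (2010).

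[18] A. J. Wilkie, Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, *J. Amer. Math. Soc.* 9 (1996).

[19] M. Zinkevich, M. Johanson, M. Bowling and C. Piccione, Regret minimization in games with incomplete information, NeurIPS, 2007.
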